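\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cvl}{\xrightarrow[n\to\infty]{\mathcal L}}

\title{Necessary and sufficient conditions for criticality\\ in the Curie--Weiss model of self-organized criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spin distributions $\rho$ for which the limit theorems of Cerf and Gorny hold in their Curie--Weiss model of self-organized criticality. No symmetry, regularity or integrability is assumed. The self-normalized sum has fluctuations of order $n^{1/4}$, with a limiting law $C\exp(-\kappa s^4)\,ds$, if and only if $\rho$ has a finite fourth moment and satisfies an explicit inequality, which is automatic when $\rho$ is symmetric. The same criterion governs the sum $S_n$ itself, at the scale $n^{3/4}$, provided that $\rho$ has a moment of order $4/3$. The exponent $4/3$ cannot be lowered. We also find the domain of attraction of the quartic law for the self-normalized sum.
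\end{abstract}

\section{Introduction}

A system exhibits self-organized criticality (SOC) when it settles at a critical point although none of its parameters has been tuned. The notion goes back to Bak, Tang and Wiesenfeld~\cite{BTW}, and few models of it have been analysed rigorously. One of them was built by Cerf and Gorny~\cite{CG} from the generalized Ising Curie--Weiss model of Ellis and Newman~\cite{EN}.

In the model of Ellis and Newman, $n$ spins with a common symmetric law $\rho$ of variance $\sigma^2$ are weighted by $\exp(\beta S_n^2/(2n))$, where $S_n$ is their sum. Critical fluctuations occur at $\beta=1/\sigma^2$. Cerf and Gorny substitute for $\beta$ the estimator $n/T_n$, where $T_n$ is the sum of the squares of the spins. The weight becomes $\exp(S_n^2/(2T_n))$, and no parameter is left. Suppose that $\rho$ has an even density satisfying an $L^p$ condition, and that
\begin{equation}\label{subg}
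\exists v_0>0\qquad \int_\R e^{v_0z^2}\,d\rho(z)<\infty .
\end{equation}
Writing $\mu_4$ for the fourth moment of $\rho$, they proved that $T_n/n\to\sigma^2$ in probability and that
\begin{equation}\label{CGlimit}
\frac{\mu_4^{1/4}S_n}{\sigma^2n^{3/4}}\cvl\Big(\frac43\Big)^{1/4}\Gamma\Big(\frac14\Big)^{-1}\exp\Big(-\frac{s^4}{12}\Big)\,ds .
\end{equation}

Gorny~\cite{Go1} replaced the hypothesis on the density by a Cram\'er condition. The strongest results that we know are those of Gorny and Varadhan~\cite{GV}. They proved \eqref{CGlimit} for every symmetric $\rho$ satisfying \eqref{subg}. They also obtained the quartic limit of $S_n/(n^{1/4}\sqrt{T_n})$ for every symmetric $\rho$ with a finite fifth moment, and they remarked that a moment of order $4+\eps$ should be enough for this. Variants of the model have been studied with vector spins~\cite{Go2}, with a finite interaction range~\cite{Fo} and with an $\ell^p$ normalization~\cite{DK}. All these results are sufficient conditions, and they concern symmetric distributions.

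The model is defined for every $\rho\neq\delta_0$, so one may ask exactly when it is critical. The answer involves the function
\[
M(\lambda)=\int_\R\exp\Big(\lambda z-\frac{\lambda^2z^2}{2}\Big)\,d\rho(z),
\]
which is always finite, and the condition
\begin{equation}\tag{M}\label{M}
M\le1\ \text{on }\R,\quad\text{and}\quad M''(\lambda)\neq0\ \text{at every }\lambda\neq0\text{ such that }M(\lambda)=1 .
\end{equation}
Our main result (Theorem~\ref{main}) is that the two conclusions of Cerf and Gorny hold together if and only if $\mu_4<\infty$ and \eqref{M} holds. Every symmetric distribution satisfies \eqref{M}, and so do many others. When $\sup M>1$, as happens for a centered law with a nonzero third moment, the system is magnetized instead of critical.

One might expect that the quartic limit of $S_n/n^{3/4}$ alone already forces $\mu_4<\infty$. We prove that it does when $\rho$ has a moment of order $4/3$, and that it does not in general. There is a symmetric distribution with infinite variance, and with tails $O(x^{-4/3})$, for which this limit holds (Theorem~\ref{counter}).

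Our starting point is the Gaussian identity
\[
\exp\Big(\frac{S^2}{2T}\Big)=\sqrt{\frac T{2\pi}}\int_\R\exp\Big(\lambda S-\frac{\lambda^2T}2\Big)\,d\lambda .
\]
It is the basis of the method of mixtures for self-normalized processes; see de la Pe\~na, Klass and Lai~\cite{PKL}. It is also the case $p=2$ of the transform of Dey and Kim~\cite{DK}, in whose formula for the free energy the function $M$ appears, for symmetric $\rho$. Closely related transforms govern the self-normalized large deviations of Shao~\cite{Sh}. The new ingredients are estimates on the mixing variable $\lambda$ which hold for every $\rho$, and a converse argument. The latter uses the analyticity of $M$ to show that a quartic limit confines $\lambda$ to a single scale.

Section~\ref{secmodel} defines the model and Section~\ref{secthm} states the results. The mixing variable is studied in Section~\ref{secfield}, and the sufficient conditions follow in Section~\ref{secsuff}. The converses are proved in Sections~\ref{secloc}--\ref{secdom}, and the counterexample is built in Section~\ref{seccounter}. The Appendix contains an elementary lemma and the classical results that we quote.

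\section{The model}\label{secmodel}

Throughout, $\rho\ne\delta_0$ is a probability measure on $\R$ and $X$ is a random variable with law $\rho$. We put $\mu_j=E(X^j)$ and $\sigma^2=\mu_2$ when these moments exist. The spins $(X_n^1,\dots,X_n^n)$ have the law
\[
\frac1{Z_n}\exp\Big(\frac12\,\frac{(x_1+\dots+x_n)^2}{x_1^2+\dots+x_n^2}\Big)\one_{\{x_1^2+\dots+x_n^2>0\}}\prod_{i=1}^nd\rho(x_i),
\]
where $Z_n$ is the normalizing constant. Probabilities in the model are denoted by $\PP$. We set
\[
S_n=\sum_{i=1}^nX_n^i,\qquad T_n=\sum_{i=1}^n(X_n^i)^2,\qquad W_n=\frac{S_n}{\sqrt{T_n}} .
\]

Let $\phi(y)=e^{y-y^2/2}$, so that $M(\lambda)=E\phi(\lambda X)$. For $\lambda\in\R^*=\R\setminus\{0\}$ we define
\[
g(\lambda)=1-M(\lambda),\qquad d\rho_\lambda(x)=\frac{\phi(\lambda x)}{M(\lambda)}\,d\rho(x),\qquad V(\lambda)=\int x^2\,d\rho_\lambda(x)\in(0,\infty).
\]
The function $M$ is continuous on $\R$, with $M(0)=1$ and $M(\pm\infty)=\rho(\{0\})<1$. It is analytic on $\R^*$ (Lemma~\ref{QK}). Hence, for $a\ge1$, the set $\{M=a\}$ has finitely many points outside any neighborhood of $0$. We shall use the expansion
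\begin{equation}\label{taylor}
1-\phi(y)=-y+\frac{y^3}3+\frac{y^4}{12}\one_{\{|y|\le1\}}+O(|y|^3\wedge|y|^5),\qquad y\in\R,
\end{equation}
and the identity
\begin{equation}\label{even}
\frac{g(\lambda)+g(-\lambda)}2=Eh(\lambda X),\qquad\text{where } h(y)=1-e^{-y^2/2}\cosh y .
\end{equation}
The function $h$ is even, and
\begin{equation}\label{hprime}
h'(y)=e^{-y^2/2}(y\cosh y-\sinh y)=\frac{y^3}2\int_0^1(1-s^2)\,e^{-y^2/2}\cosh(sy)\,ds .
\end{equation}
Thus $h$ increases on $[0,\infty)$, $h(y)\sim y^4/12$ at $0$, and $h(y)\asymp y^4\wedge1$.

A \emph{quartic law} is a probability measure proportional to $e^{-\kappa s^4}ds$ with $\kappa>0$. The letters $c,C$ denote positive constants which may change from line to line. We write ``w.h.p.'' for ``with probability tending to $1$''. For random variables, $A_n\sim B_n$ means that $A_n/B_n\to1$ in probability.

\section{Convergence theorems}\label{secthm}

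We begin with the law of large numbers.

\begin{theo}\label{lln}
\textup{(i)} Suppose that $\sup M>1$. The set $\mathcal M$ of the maximizers of $M$ is a finite subset of $\R^*$, and the distance from $(S_n/n,T_n/n)$ to $\{(\lambda V(\lambda),V(\lambda)):\lambda\in\mathcal M\}$ tends to $0$ in probability.

\textup{(ii)} If \eqref{M} holds and $\sigma^2<\infty$, then $(S_n/n,T_n/n)\to(0,\sigma^2)$ in probability.
\end{theo}

The next theorem is our main result.

\begin{theo}\label{main}
For any probability measure $\rho\neq\delta_0$, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $\mu_4<\infty$ and \eqref{M} holds.
\item[\textup{(b)}] $S_n/n^{3/4}$ converges in law to a quartic law, and $T_n/n$ converges in probability to a positive constant.
\item[\textup{(c)}] $W_n/n^{1/4}$ converges in law to a quartic law.
\end{itemize}
If $E|X|^{4/3}<\infty$, they are also equivalent to
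\begin{itemize}
\item[\textup{(d)}] $S_n/n^{3/4}$ converges in law to a quartic law.
\end{itemize}
Under \textup{(a)}, $T_n/n\to\sigma^2$ in probability and \eqref{CGlimit} holds.
\end{theo}

\begin{cor}
Let $\rho$ be symmetric. If $\sigma^2<\infty$, then $(S_n/n,T_n/n)\to(0,\sigma^2)$ in probability. If $\mu_4<\infty$, then \eqref{CGlimit} holds. If $\mu_4=\infty$, then \textup{(b)} and \textup{(c)} fail.
\end{cor}

\begin{proof}
By \eqref{even}, $g(\lambda)=Eh(\lambda X)>0$ for $\lambda\ne0$, so \eqref{M} holds.
\end{proof}

Three remarks clarify condition \eqref{M}.
\begin{itemize}
\item If $E|X|^3<\infty$ and $(\mu_1,\mu_3)\ne(0,0)$, then \eqref{taylor} gives $\sup M>1$.
\item Symmetry is not needed. Let $\rho_0\ne\delta_0$ be symmetric, and let $\rho_1$ be any law with $\mu_4<\infty$ and $\mu_1=\mu_3=0$. The corresponding functions satisfy $g_0(\lambda)\ge c(\lambda^4\wedge1)$ and $|g_1(\lambda)|\le C(\lambda^4\wedge1)$. So $(1-\eps)\rho_0+\eps\rho_1$ satisfies \eqref{M} for small $\eps$.
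\item The vanishing of finitely many odd moments does not imply \eqref{M}. If $\rho(\{1\})>e^{-1/2}$, then $M(1)>1$. The remaining mass can be placed so as to cancel $\mu_1,\mu_3,\dots,\mu_{2k-1}$, because the convex hull of the curve $(x,x^3,\dots,x^{2k-1})$ is $\R^k$.
\end{itemize}

Other normalizations can be treated as well. The following statement is an analogue, for this model, of the theorem of Gin\'e, G\"otze and Mason~\cite{GGM} on the asymptotic normality of self-normalized sums. We put $H(x)=E(X^4;|X|\le x)$.

\begin{theo}\label{domain}
Let $\rho\ne\delta_0$. There is a sequence $b_n\to\infty$ such that $W_n/b_n$ converges in law to a quartic law if and only if \eqref{M} holds and $H$ is slowly varying at infinity.
\end{theo}

Our last theorem shows that the exponent $4/3$ in Theorem~\ref{main} is optimal.

\begin{theo}\label{counter}
For $k\ge1$, let $p_k=2^{-2^k}$ and $x_k=p_k^{-3/4}$. Let $\rho$ give mass $p_k/2$ to each of the points $\pm x_k$, and the remaining mass to $0$. Then $\rho(|x|\ge t)\le2t^{-4/3}$ for all $t>0$, the variance of $\rho$ is infinite, and $S_n/n^{3/4}$ converges in law to the quartic law with $\kappa=1/12$.
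\end{theo}

We do not describe all the laws with $E|X|^{4/3}=\infty$ that satisfy (d) alone.

The proofs rely on an auxiliary field. Let $N$ be a standard Gaussian variable independent of the spins, and set
\[
\Lambda=\frac{S_n}{T_n}+\frac N{\sqrt{T_n}},\qquad\text{so that}\qquad\Lambda\sqrt{T_n}=W_n+N .
\]
The dependence of $\Lambda$ on $n$ is left implicit. We write $E_\lambda$ for the expectation under $\rho_\lambda^{\otimes n}$.

\begin{prop}\label{joint}
The joint law of $\Lambda$ and the spins is $Z_n^{-1}M(\lambda)^n\sqrt{T_n/2\pi}\;d\lambda\,d\rho_\lambda^{\otimes n}$. In particular $\Lambda$ has the density $\omega_n/Z_n$, where
\[
\omega_n(\lambda)=M(\lambda)^n\,E_\lambda\sqrt{T_n/2\pi}.
\]
\end{prop}

\begin{proof}
Given the spins, $\Lambda$ has the density $\sqrt{T_n/2\pi}\,\exp(\lambda S_n-\lambda^2T_n/2-S_n^2/(2T_n))$. The last term in the exponential cancels the interaction.
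\end{proof}

Here is the strategy. We show that $\Lambda$ has a density roughly proportional to $M^n\sqrt V$, and that $S_n\sim n\Lambda V(\Lambda)$. The sufficient conditions then follow from Laplace's method in dimension one. For the converse, the difficulty is that $\lambda V(\lambda)$ need not be monotone when the variance is infinite. Very different values of $\Lambda$ may then produce the same value of $S_n$. We exclude this under a moment of order $4/3$, and we exploit it in Theorem~\ref{counter}.

\section{The auxiliary field}\label{secfield}

We introduce the functions
\[
Q(\lambda)=E\big(1-e^{-\lambda^2X^2/4}\big),\qquad K(\lambda)=E\big(\lambda^2X^2\phi(\lambda X)\big)=\lambda^2M(\lambda)V(\lambda).
\]
The function $Q$ is even, and it increases strictly on $[0,\infty)$ from $0$ to $1-\rho(\{0\})$. Moreover $Q(\lambda)\asymp E(\lambda^2X^2\wedge1)$. Let $\Sigma=\{z\in\mathbb C:|\operatorname{Im}z|<|\operatorname{Re}z|/2\}$.

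\begin{lem}\label{QK}
\textup{(i)} For $\lambda\neq0$, we have
\[
0\le\lambda Q'(\lambda)\le2Q(\lambda),\qquad K(\lambda)\le2e\,\lambda Q'(\lambda),\qquad K(\lambda)\le C\big(Q(\lambda)-Q(\lambda/2)\big).
\]
\textup{(ii)} The functions $g$ and $K$ extend holomorphically to $\Sigma$. If $M\le1$, then $|g(z)|+|K(z)|\le CQ(|z|)$ on $\Sigma$.

\noindent\textup{(iii)} If $M\le 1$, there is $c_0\in(0,1]$ such that $K(\lambda)\ge c_0Q(\lambda)$ whenever $g(\lambda)\le Q(\lambda)/8$.
\end{lem}

\begin{proof}
(i) With $Y=\lambda X$ we have $\lambda Q'(\lambda)=\frac12E(Y^2e^{-Y^2/4})$. It suffices to use $se^{-s}\le1-e^{-s}$, $\phi(y)\le e\cdot e^{-y^2/4}$ and $e^{-y^2/16}-e^{-y^2/4}\ge\frac3{16}y^2e^{-y^2/4}$.

(ii) On $\Sigma$ we have $|\phi(w)|\le\exp(|w|-3|w|^2/10)$. This gives the holomorphy, and it shows that $w^2\phi(w)$ and $1-\phi(w)+w\one_{\{|w|\le1\}}$ are $O(|w|^2\wedge1)$ on $\Sigma$. Hence $|K(z)|\le CQ(|z|)$ and
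\[
g(z)=-z\,E(X;|X|\le1/r)+O(Q(r)),\qquad r=|z| .
\]
If $M\le1$, then $g(r)\ge0$ and $g(-r)\ge0$. This forces $r|E(X;|X|\le1/r)|\le CQ(r)$.

(iii) The function $1-2\phi(y)+\phi(2y)$ is $O(y^2)$ at $0$ and tends to $1$ at $\pm\infty$. So there is $C_0$ such that
\[
\forall y\in\R\qquad 1-2\phi(y)+\phi(2y)\ge\tfrac12\big(1-e^{-y^2/4}\big)-C_0\,y^2\phi(y).
\]
Taking expectations at $y=\lambda X$, we get $2g(\lambda)\ge2g(\lambda)-g(2\lambda)\ge Q(\lambda)/2-C_0K(\lambda)$.
\end{proof}

Note that (i) implies $\min(1,t^2)\,Q(\lambda)\le Q(t\lambda)\le\max(1,t^2)\,Q(\lambda)$. We put $\eta_n=Q/(nK^2)$.

\begin{lem}\label{field}
\textup{(i)} If $Z_n\to\infty$, then $|W_n|\to\infty$ and $\Lambda^2T_n\to\infty$ in probability.

\noindent\textup{(ii)} For every Borel set $A$,
\[
\PP(\Lambda\in A,\ \Lambda^2T_n\ge1)\le\frac{3n}{Z_n}\int_AM(\lambda)^{n-1}|Q'(\lambda)|\,d\lambda .
\]
\textup{(iii)} On $\R^*$ we have
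\begin{equation}\label{omega}
1-C\sqrt{\eta_n}\le\frac{\omega_n}{M^n\sqrt{nV/2\pi}}\le1 .
\end{equation}
\textup{(iv)} If $Z_n\to\infty$ and $\eta_n(\Lambda)\to0$ in probability, then
\begin{equation}\label{ST}
T_n\sim nV(\Lambda),\qquad S_n\sim n\Lambda V(\Lambda).
\end{equation}
\end{lem}

\begin{proof}
(i) We have $\PP(|W_n|\le b)\le e^{b^2/2}/Z_n$ for every $b$, and $\Lambda^2T_n=(W_n+N)^2$.

(ii) If $\lambda^2T_n\ge1$, then $\sqrt{T_n}\le|\lambda|T_n$. Moreover $M^n|\lambda|E_\lambda T_n=nM^{n-1}K/|\lambda|\le2en\,M^{n-1}|Q'|$. We conclude with Proposition~\ref{joint}, since $2e/\sqrt{2\pi}<3$.

(iii) Let $\xi=T_n/(nV(\lambda))$. Then $E_\lambda\xi=1$ and
\[
E_\lambda(\xi-1)^2\le\frac{M(\lambda)\,E\big(\lambda^4X^4\phi(\lambda X)\big)}{nK(\lambda)^2}\le C\eta_n(\lambda).
\]
The ratio in \eqref{omega} equals $E_\lambda\sqrt\xi$. It is at most $1$ by Jensen's inequality, and the lower bound follows from $|\sqrt\xi-1|\le|\xi-1|$.

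(iv) Given $\Lambda=\lambda$, the spins have the density $\sqrt\xi/E_\lambda\sqrt\xi$ with respect to $\rho_\lambda^{\otimes n}$. The Cauchy--Schwarz and Chebyshev inequalities give $E_\lambda(\sqrt\xi\,;|\xi-1|>\eps)\le C\sqrt{\eta_n(\lambda)}/\eps$. Hence $T_n\sim nV(\Lambda)$. Finally $S_n/(\Lambda T_n)=W_n/(W_n+N)\to1$ by (i).
\end{proof}

The next proposition needs no integrability at all.

\begin{prop}\label{typical}
Suppose that $M\le1$ and $Z_n\to\infty$. Then
\[
nQ(\Lambda)\to\infty\quad\text{and}\quad g(\Lambda)/Q(\Lambda)\to0\quad\text{in probability}.
\]
W.h.p., $|\Lambda|\le C$, $ng(\Lambda)\le2\ln n$ and $K(\Lambda)\ge c_0Q(\Lambda)$. Moreover \eqref{ST} holds.
\end{prop}

\begin{proof}
We use $M^{n-1}\le e^{-(n-1)g}$ and the change of variable $\lambda\mapsto Q(\lambda)$ on each half-line. For $n\ge2$ and $\eps>0$, the quantity $n\int_AM^{n-1}|Q'|$ is at most
\[
\frac2\eps\ \text{ if }A=\{nQ\le1/\eps\},\qquad \frac4\eps\ \text{ if }A=\{g\ge\eps Q\},\qquad 2\ \text{ if }A=\{ng\ge2\ln n\}.
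\]
By Lemma~\ref{field}(i) and (ii), $\Lambda$ avoids each of these sets w.h.p. Since $g/Q\to1$ at $\pm\infty$, $\Lambda$ is bounded w.h.p. Lemma~\ref{QK}(iii) gives $K(\Lambda)\ge c_0Q(\Lambda)$ w.h.p. Then $\eta_n(\Lambda)\le1/(c_0^2nQ(\Lambda))\to0$, and Lemma~\ref{field}(iv) applies.
\end{proof}

\section{Proof of Theorem~\ref{lln} and of the sufficient conditions}\label{secsuff}

\subsection{Proof of Theorem~\ref{lln}}

(i) The first assertion follows from Section~\ref{secmodel}. On compact subsets of $\R^*$, $\eta_n\to0$ uniformly. Integrating \eqref{omega} near a point of $\mathcal M$, we get $\liminf Z_n^{1/n}\ge\sup M>1$. Outside a neighborhood of $\mathcal M$, the supremum of $M$ is strictly smaller. So Lemma~\ref{field}(i) and (ii) show that $\operatorname{dist}(\Lambda,\mathcal M)\to0$ in probability, and \eqref{ST} completes the proof.

(ii) Since $M\le1$, we have $\mu_1=M'(0)=0$. Under $\rho^{\otimes n}$, $W_n$ converges in law to a standard Gaussian variable, so $Z_n\to\infty$ by Fatou's lemma. Thus Proposition~\ref{typical} applies. Fix $\delta>0$. On $\{\delta\le|\lambda|\le C\}$, the function $M$ reaches $1$ at finitely many points, and $M''<0$ at each of them. By \eqref{omega}, the integral of $\omega_n$ over this set is $O(1)=o(Z_n)$. Hence $\Lambda\to0$ in probability. Since $V(\lambda)\to\sigma^2$ as $\lambda\to0$, \eqref{ST} gives
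\begin{equation}\label{STfinite}
T_n\sim n\sigma^2,\qquad S_n\sim n\sigma^2\Lambda .
\end{equation}
This proves the theorem.\qed

\subsection{Laplace's method}

\begin{prop}\label{laplace}
Suppose that \eqref{M} holds, that $\sigma^2<\infty$, and that $g(\lambda)\sim|\lambda|^\alpha\mathcal L(|\lambda|)$ as $\lambda\to0$, where $\alpha>2$ and $\mathcal L$ is slowly varying at $0$. Let $r_n\to0$ be positive numbers such that $ng(r_n)\to1$. Then $nr_n^2\to\infty$ and
\[
\frac{S_n}{n\sigma^2r_n}\cvl C\exp(-|t|^\alpha)\,dt .
\]
\end{prop}

\begin{proof}
We have $nr_n^2\to\infty$ because $g(r)=o(r^2)$. By \eqref{STfinite} it suffices to study $\Lambda/r_n$. Since $\Lambda\to0$, we may condition on $|\Lambda|\le\delta$ for a small $\delta$. For fixed $t\ne0$ we have $\eta_n(r_nt)=O(1/(nr_n^2))$, so \eqref{omega} gives
\[
\omega_n(r_nt)/\sqrt n\longrightarrow\sigma e^{-|t|^\alpha}/\sqrt{2\pi}.
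\]
By Potter's bound, $ng(r_nt)\ge t^2/4$ for $1\le|t|\le\delta/r_n$ and $n$ large. Hence $\omega_n(r_nt)/\sqrt n\le Ce^{-t^2/4}$ for $|t|\le\delta/r_n$, and dominated convergence applies.
\end{proof}

\begin{lem}\label{slow}
If $M\le1$ and $H$ is slowly varying, then $\sigma^2<\infty$ and $g(\lambda)\sim\lambda^4H(1/|\lambda|)/12$ as $\lambda\to0$.
\end{lem}

\begin{proof}
By Karamata's theorem, $E(|X|^3;|X|>x)\le\int_x^\infty H(s)s^{-2}ds\sim H(x)/x$. In particular $E|X|^3<\infty$. Put $x=1/|\lambda|$ and fix $\eps\in(0,1)$. Then
\[
\lambda^{-4}E\big(|\lambda X|^3\wedge|\lambda X|^5\big)\le\eps H(\eps x)+\big(H(x/\eps)-H(\eps x)\big)+xE(|X|^3;|X|>x/\eps),
\]
which is at most $(2\eps+o(1))H(x)$. So \eqref{taylor} yields
\[
g(\lambda)=-\mu_1\lambda+\mu_3\lambda^3/3+(1+o(1))\lambda^4H(1/|\lambda|)/12 .
\]
The last term is $o(|\lambda|^3)$, so $g\ge0$ forces $\mu_1=\mu_3=0$.
\end{proof}

Suppose that \eqref{M} holds and that $H$ is slowly varying. Lemma~\ref{slow}, Proposition~\ref{laplace} and \eqref{STfinite} show that $W_n/(r_n\sqrt n)$ converges to a quartic law. This is the sufficiency in Theorem~\ref{domain}. When $\mu_4<\infty$ we may take $r_n=(12/(n\mu_4))^{1/4}$, and we obtain \eqref{CGlimit}. Thus (a) implies (b) in Theorem~\ref{main}. Clearly (b) implies (c) and (d).

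Proposition~\ref{laplace} also shows what heavier tails can produce. Let $\rho$ be symmetric, with $\rho(|x|>t)\sim at^{-\alpha}$ and $2<\alpha<4$. Then
\[
g(\lambda)=\int_0^\infty h'(y)\,\rho(|x|>y/|\lambda|)\,dy\sim c|\lambda|^\alpha,
\]
so $S_n/n^{1-1/\alpha}$ converges to a law $C\exp(-c'|s|^\alpha)\,ds$.

\section{Localization of the field under a quartic limit}\label{secloc}

In this section $\nu$ is a quartic law, and we work under one of the following two hypotheses.
\begin{itemize}
\item[(I)] $W_n/b_n$ converges in law to $\nu$, with $b_n\to\infty$. We put $\theta=1/2$ and $c_n=b_n/\sqrt n$.
\item[(II)] $E|X|^{4/3}<\infty$ and $S_n/n^{3/4}$ converges in law to $\nu$. We put $\theta=1$ and $c_n=n^{-1/4}$.
\end{itemize}
In both cases we define
\[
F(\lambda)=\lambda V(\lambda)^\theta,\qquad q(r)=r\,\big(Q(r)/r^2\big)^\theta,\qquad U_n=F(\Lambda)/c_n .
\]

\begin{lem}\label{reduction}
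We have $M\le1$ and $Z_n\to\infty$. Moreover $\Lambda\to0$ in probability, $U_n$ converges in law to $\nu$, and w.h.p.
\begin{equation}\label{Fq}
c_0\,q(|\Lambda|)\le|F(\Lambda)|\le Cq(|\Lambda|).
\end{equation}
In particular the sequence $\ln(q(|\Lambda|)/c_n)$ is tight.
\end{lem}

\begin{proof}
Since $\nu$ has no atom, a sequence converging in law to $\nu$ cannot be equivalent to a deterministic sequence on events of probability bounded below, even along a subsequence. By Theorem~\ref{lln}(i), this excludes $\sup M>1$.

Suppose that $Z_n\le C$ along a subsequence. Then $\rho^{\otimes n}(A)\le C\,\PP(A)$ for every event $A\subset\{T_n>0\}$, and $\rho^{\otimes n}(T_n>0)\to1$. Under (I), $|W_n|\to\infty$ in probability under $\PP$, hence also under $\rho^{\otimes n}$. This forces $Z_n\to\infty$, a contradiction. Under (II), $\mu_1=M'(0)=0$, so $S_n/n^{3/4}\to0$ under $\rho^{\otimes n}$ by the Marcinkiewicz--Zygmund law. Then $\nu(\{0\})\ge1/C$, which is again absurd.

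Thus Proposition~\ref{typical} applies, and \eqref{ST} shows that $U_n$ converges in law to $\nu$. The field $\Lambda$ is bounded w.h.p.\ and $g(\Lambda)\to0$. If $\Lambda$ did not tend to $0$, then along a subsequence it would lie within $o(1)$ of a zero $\lambda_*\neq0$ of $g$, with probability bounded below. We would have $U_n\sim F(\lambda_*)/c_n$ on this event, which is excluded. Finally \eqref{Fq} follows from $c_0Q(\Lambda)\le K(\Lambda)\le4eQ(\Lambda)$ and $1/2\le M(\Lambda)\le1$.
\end{proof}

\subsection{Scales}

\begin{defi}
A \emph{scale} is a sequence $(n_k,r_k)$, with $n_k\to\infty$, $r_k>0$ and $r_k\to0$, such that:
\begin{itemize}
\item $q(r_k)/c_{n_k}$ converges to some $a\in(0,\infty)$;
\item for $n=n_k$, the law of $\Lambda/r_k$ converges vaguely on $\R^*$ to a measure $\tau$;
\item $g(r_kz)/Q(r_k)$ and $K(r_kz)/Q(r_k)$ converge locally uniformly on $\Sigma$, to functions $\gamma$ and $\chi$.
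\end{itemize}
\end{defi}

By Lemma~\ref{QK}(ii) and Montel's theorem, every sequence with $n_k\to\infty$, $r_k\to0$ and $q(r_k)\asymp c_{n_k}$ has a subsequence which is a scale. Along a scale, locally uniformly on $\R^*$,
\begin{equation}\label{f}
F(r_kt)/c_{n_k}\longrightarrow f(t)=a\,t\,\big(\chi(t)/t^2\big)^\theta .
\end{equation}

\begin{lem}\label{scale}
For any scale, $\tau$ has no atom, and $\gamma$ vanishes identically on each open half-line charged by $\tau$. If $\tau\neq0$, then $n_kQ(r_k)\to\infty$, and for every $L>1$ and all large $k$,
\begin{equation}\label{growth}
Q(Lr_k)\ge L^{c_1}Q(r_k),\qquad Q(r_k/L)\le L^{-c_1}Q(r_k),\qquad\text{where }c_1=c_0/(2e).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{f}, an atom of $\tau$ at $t$ would give an atom of $\nu$ at $f(t)$. Since $g(\Lambda)/Q(\Lambda)\to0$, the function $\gamma$ vanishes on the support of $\tau$. If $\tau$ charges a half-line, then $\gamma$ has uncountably many zeros there. Being analytic, it vanishes on the whole half-line.

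Suppose that $\tau$ charges $(0,\infty)$; the other case is identical. For $k$ large we then have $g\le Q/8$ on $[r_k/L,Lr_k]$. Lemma~\ref{QK}(iii) and (i) give $rQ'(r)\ge c_1Q(r)$ on this interval, and \eqref{growth} follows by integration. Finally $nQ(\Lambda)\to\infty$ and $\tau\ne0$ imply $n_kQ(r_k)\to\infty$.
\end{proof}

\subsection{One scale carries the small values of $U_n$}

\begin{lem}\label{localize}
There are a scale and $s_0>0$ such that
\begin{equation}\label{loc}
\lim_{L\to\infty}\limsup_{k\to\infty}\PP\big(|\Lambda|/r_k\notin[1/L,L],\ |U_{n_k}|<s_0\big)=0 .
\end{equation}
Under \textup{(I)}, if $r_n$ is defined for large $n$ by $q(r_n)=c_n$, then the whole sequence $\ln(|\Lambda|/r_n)$ is tight.
\end{lem}

\begin{proof}
\emph{Case} (I). Here $q=\sqrt Q$ is increasing, and $c_n\to0$ by Lemma~\ref{reduction}. So $r_n$ is well defined and tends to $0$. It suffices to prove the tightness along some subsequence of any given subsequence.

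By Lemma~\ref{reduction}, Proposition~\ref{typical} and the last inequality of Lemma~\ref{QK}(i), there are $\delta,c\in(0,1)$ such that, for $n$ large and with probability at least $1/2$, $|\Lambda|$ belongs to
\[
\big\{r>0:\ \delta\le Q(r)/Q(r_n)\le1/\delta,\ \ Q(r/2)\le(1-c)Q(r)\big\}.
\]
If $r$ lies in this set and $r'\le r/2$, then $Q(r')\le(1-c)Q(r)$. So the set meets a bounded number of dyadic intervals. One of these, $[r_n',2r_n']$, contains $|\Lambda|$ with probability bounded below, and $Q(r_n')\asymp Q(r_n)$. We extract from $(n,r_n')$ a scale; it has $\tau\ne0$. Along it, $\ln(Q(\Lambda)/Q(r_n'))$ is tight. By \eqref{growth} and the monotonicity of $Q$, $\ln(|\Lambda|/r_n')$ is tight and $r_n\asymp r_n'$. This proves the claim, and \eqref{loc} follows.

\emph{Case} (II). Here $q(r)=Q(r)/r$. Put $u(t)=-\ln q(e^{-t})$ for $t\ge0$. By Lemma~\ref{QK}(i), $u$ is $1$-Lipschitz. Since $1-e^{-y^2/4}\le y^2\wedge1\le|y|^{4/3}$, dominated convergence gives $Q(r)=o(r^{4/3})$, that is, $u(t)-t/3\to\infty$. Lemma~\ref{tent} in the Appendix provides $t_k\to\infty$ such that $u\le u(t_k)$ on $[0,t_k]$ and
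\begin{equation}\label{tenteq}
u(s)-u(t_k)\ge\min(s-t_k,\,t-s)-2\big(u(t)-u(t_k)\big)\qquad\text{whenever }t_k\le s\le t .
\end{equation}
Let $r_k=e^{-t_k}$ and $n_k=\lceil q(r_k)^{-4}\rceil$. After extraction, this is a scale. If $r_k\le|\Lambda|\le1$ and \eqref{Fq} holds, then $|U_{n_k}|\ge c_0$. So \eqref{loc} will follow, with $s_0=c_0$, once we show that $\lim_L\limsup_k\PP(|\Lambda|<r_k/L)=0$.

Suppose the contrary, and put $\Theta=-\ln|\Lambda|$. By Lemma~\ref{reduction}, $u(\Theta)-u(t_k)$ is tight. Along a subsequence there are therefore $B,\eps>0$ and $L_k\to\infty$ such that
\[
\PP\big(\Theta\ge t_k+L_k,\ u(\Theta)\le u(t_k)+B\big)\ge\eps .
\]
Let $t_k'$ be the last time at which $u=u(t_k)+B$, and let $r_k'=e^{-t_k'}$. On the above event $t_k+L_k\le\Theta\le t_k'$. Applied with $s=\Theta$ and $t=t_k'$, \eqref{tenteq} gives $\min(\Theta-t_k,t_k'-\Theta)\le3B$. For large $k$ this means that $1\le|\Lambda|/r_k'\le e^{3B}$. Hence a subsequence of $(n_k,r_k')$ is a scale with $\tau\neq0$, and it satisfies \eqref{growth}.

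Now fix $L>1$ and apply \eqref{tenteq} with $s=t_k'-\ln L$ and $t=t_k'$. For large $k$ we get $u(s)\ge u(t_k')+\ln L-3B$, that is,
\[
Q(Lr_k')\le e^{3B}Q(r_k').
\]
This contradicts \eqref{growth} as soon as $L^{c_1}>e^{3B}$.
\end{proof}

\subsection{The field on a localizing scale}

Fix a scale satisfying \eqref{loc}. We put $Y_k=r_kX$ and $\ell_k=E(X^2;|X|\le1/r_k)$.

\begin{lem}\label{linear}
We have $Q(r_k)\sim r_k^2\ell_k/4$ and $f(t)=4^\theta at$. The support of $\tau$ contains a punctured neighborhood of $0$. Locally uniformly on $\R^*$, $\eta_{n_k}(r_kt)\to0$ and the density of $\Lambda/r_k$ is
\begin{equation}\label{density}
(1+o(1))\,C_k\,M(r_kt)^{n_k}
\end{equation}
for some constants $C_k$.
\end{lem}

\begin{proof}
By \eqref{f} and \eqref{loc}, the image of $\tau$ under $f$ coincides with $\nu$ on $(-s_0,s_0)$. Since $tf(t)\ge0$, the measure $\tau$ charges both half-lines. By Lemma~\ref{scale}, $\gamma(1)=\gamma(-1)=0$. So \eqref{even} gives $E(Y_k^4\wedge1)=o(Q(r_k))$, and then $E(|Y_k|^3\wedge1)=o(Q(r_k))$ by the Cauchy--Schwarz inequality. For fixed $t\neq0$,
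\[
1-e^{-y^2/4}=\tfrac14y^2\one_{\{|y|\le1\}}+O(|y|^3\wedge1),\qquad t^2y^2\phi(ty)=t^2y^2\one_{\{|y|\le1\}}+O(|y|^3\wedge1).
\]
Hence $Q(r_k)\sim r_k^2\ell_k/4$ and $\chi(t)=4t^2$. Thus $f$ is linear, which gives the assertion on the support of $\tau$. Locally uniformly, $V(r_kt)\sim\ell_k$ and $\eta_{n_k}(r_kt)=O(1/(n_kQ(r_k)))\to0$. So \eqref{density} follows from \eqref{omega}.
\end{proof}

Let $\delta\in(0,1]$ be such that the support of $\tau$ contains $\{\delta\le|t|\le2\delta\}$. We write $g(r_kt)=A_k(t)+B_k(t)$, where
\[
A_k(t)=E\big(1-\phi(tY_k);|Y_k|\le1/\delta\big),\qquad B_k(t)=E\big(1-\phi(tY_k);|Y_k|>1/\delta\big).
\]
The function $A_k$ is entire. Since $\phi$ increases on $(-\infty,1]$ and decreases on $[1,\infty)$, both $B_k(t)$ and $B_k(-t)$ are nondecreasing in $t\ge\delta$.

\begin{lem}\label{nearfar}
The functions $n_kA_k$ are locally uniformly bounded on $\mathbb C$, and $n_kr_k^4H(1/r_k)=O(1)$.
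\end{lem}

\begin{proof}
Let $m_{j,k}=E(Y_k^j;|Y_k|\le1/\delta)$ and $s_k=|m_{1,k}|+|m_{3,k}|+m_{4,k}$, which is positive for large $k$. By \eqref{taylor},
\[
A_k(t)=-m_{1,k}t+\tfrac13m_{3,k}t^3+\tfrac1{12}m_{4,k}t^4-\sum_{j\ge5}\frac{\phi^{(j)}(0)}{j!}\,m_{j,k}t^j,
\]
and $|m_{j,k}|\le\delta^{4-j}m_{4,k}$ for $j\ge5$. So the functions $A_k/s_k$ are locally uniformly bounded. Since $r_k^4H(1/r_k)\le s_k$, it suffices to prove that $n_ks_k=O(1)$.

Suppose that $n_ks_k\to\infty$ along a subsequence. We may assume that $A_k/s_k$ converges locally uniformly to an entire function $A$. One of the coefficients of $t$, $t^3$, $t^4$ in $A$ is nonzero, so $A$ is constant on no interval. Moreover $A(t)+A(-t)$ is nondecreasing for $t\ge0$, because $h$ is. Therefore $A(t)$ and $A(-t)$ cannot both be nonincreasing on $[\delta,2\delta]$.

Say that $A'>0$ at some point of $(\delta,2\delta)$; the other case is symmetric. There are an open interval $I$ and $b,c>0$ such that $I$ and $I+b$ lie in $[\delta,2\delta]$ and $A(t+b)\ge A(t)+2c$ on $I$. Since $B_k$ is nondecreasing and $M\le1$, we have for large $k$
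\[
\forall t\in I\qquad M(r_k(t+b))\le M(r_kt)-cs_k\le M(r_kt)\,e^{-cs_k}.
\]
By \eqref{density}, $\PP(\Lambda/r_k\in I+b)\le(1+o(1))e^{-cn_ks_k}\to0$. This is impossible, because $\tau(I+b)>0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

In view of Section~\ref{secsuff}, it remains to prove (a) under (I) with $b_n=n^{1/4}$, and under (II). In both cases $c_n=n^{-1/4}$. Take a scale satisfying \eqref{loc}. By Lemma~\ref{linear}, $n_k^{-1/4}\asymp q(r_k)\asymp r_k\ell_k^\theta$. Lemma~\ref{nearfar} then yields
\begin{equation}\label{Hl}
H(1/r_k)\le C\ell_k^{4\theta}.
\end{equation}
For every $x>0$, H\"older's inequality gives the two bounds
\[
\ell_k\le x^2+H(1/r_k)^{1/2}\,\rho(|z|>x)^{1/2},\qquad
\ell_k\le x^2+H(1/r_k)^{1/4}\,E\big(|X|^{4/3};|X|>x\big)^{3/4}.
\]
We use the first when $\theta=1/2$ and the second when $\theta=1$. With \eqref{Hl} and $x$ large, we get $\ell_k\le x^2+\ell_k/2$. So $\ell_k$ is bounded. By \eqref{Hl}, $H(1/r_k)$ is bounded too, that is, $\mu_4<\infty$. The following lemma completes the proof.

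\begin{lem}\label{nondeg}
If $M\le1$, $\Lambda\to0$ in probability and $H$ is slowly varying, then \eqref{M} holds.
\end{lem}

\begin{proof}
By Lemma~\ref{slow}, $V$ is bounded and $g(\lambda)\ge c\lambda^4$ on some interval $[-\delta,\delta]$. Since $\Lambda\to0$, \eqref{omega} gives $Z_n\sim\int_{-\delta}^\delta\omega_n=O(n^{1/4})$. Suppose that $M(\lambda_*)=1$ and $M''(\lambda_*)=0$ for some $\lambda_*\ne0$. As $\lambda_*$ is a maximum of $M$, we have $g(\lambda)=O((\lambda-\lambda_*)^4)$ near $\lambda_*$. By \eqref{omega}, the integral of $\omega_n$ over $\{|\lambda-\lambda_*|\le n^{-1/4}\}$ is at least $cn^{1/4}$. This contradicts $\Lambda\to0$.
\end{proof}

\section{Proof of Theorem~\ref{domain}}\label{secdom}

Sufficiency was proved in Section~\ref{secsuff}. Assume (I). By Lemmas~\ref{reduction} and~\ref{nondeg}, we only have to show that $H$ is slowly varying. Let $r_n$ be as in Lemma~\ref{localize}. Every scale extracted from $(n,r_n)$ satisfies \eqref{loc}, with $\tau(\R^*)=1$ and $f(t)=2t$. Hence $\Lambda/r_n$ converges to a quartic law $Ce^{-\kappa t^4}dt$. By extraction, Lemmas~\ref{linear} and~\ref{nearfar} hold along the whole sequence, and for every $\delta\in(0,1]$.

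\emph{Step 1: pointwise convergence.} Fix $\delta$, and pass to a subsequence along which $nA_n$ converges locally uniformly to a function $A$. Since $B_n\to0$ locally uniformly,
\[
M(r_nt)^n=(1+o(1))\,(1-B_n(t))^ne^{-A(t)}
\]
locally uniformly. By \eqref{density}, the measures $C_n(1-B_n(t))^ndt$ converge vaguely on $\{|t|>\delta\}$ to $Ce^{A(t)-\kappa t^4}dt$. Their densities are monotone on each half-line and the limiting density is continuous, so the densities converge pointwise. As $\delta$ and the subsequence are arbitrary, $C_nM(r_nt)^n\to Ce^{-\kappa t^4}$ for every $t\ne0$. Taking ratios and logarithms, we obtain
\begin{equation}\label{incr}
\forall t\neq0\qquad n\big(g(2r_nt)-g(r_nt)\big)\longrightarrow15\kappa t^4 .
\end{equation}

\emph{Step 2: slow variation along $1/r_n$.} Let
\[
\psi(y)=\frac{h(2y)-h(y)}{y^4}=\int_1^2s^3\,\frac{h'(sy)}{(sy)^3}\,ds .
\]
By \eqref{hprime}, $\psi$ is even, continuous, positive and strictly decreasing in $|y|$. Also $\psi(2y)/\psi(y)\to0$ at infinity. Hence $\psi(y)-\psi(2y)\ge c\psi(y)$ for $|y|\ge1$. Let $m_n$ be the measure with density $ny^4$ with respect to the law of $r_nX$, so that $m_n([-b,b])=nr_n^4H(b/r_n)$. Averaging \eqref{incr} over $\pm t$ and using \eqref{even}, we get $\int\psi(ty)\,dm_n(y)\to15\kappa$ for every $t>0$. Comparing $t=1$ and $t=2$, we find
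\[
\int_{|y|>1}\psi\,dm_n\longrightarrow0,\qquad\text{and thus}\qquad\int_{|y|\le1}\psi\,dm_n\longrightarrow15\kappa>0 .
\]
It follows that $H(b/r_n)/H(1/r_n)\to1$ for every $b>1$.

\emph{Step 3: the sequence $r_n$ has no large gaps.} Choose $L$ such that $I_n=\{r_n/L\le|\lambda|\le Lr_n\}$ contains $\Lambda$ with probability at least $9/10$ for large $n$. On $I_n\cup I_{n+1}$ we have $\eta_n\to0$ and $M\to1$ uniformly, so $\omega_{n+1}/\omega_n\to1$ uniformly, by \eqref{omega}. If $I_n$ and $I_{n+1}$ were disjoint for infinitely many $n$, then for these $n$ both $Z_n$ and $Z_{n+1}$ would be at least $(9/10-o(1))(Z_n+Z_{n+1})$. This is absurd, so $r_n/r_{n+1}\le L^2$ for large $n$.

For $x$ large, let $n$ be the last index such that $1/r_n\le x$. Then $x\le L^2/r_n$, and for $b>1$,
\[
1\le\frac{H(bx)}{H(x)}\le\frac{H(bL^2/r_n)}{H(1/r_n)}\longrightarrow1 .
\]
Thus $H$ is slowly varying.\qed

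\section{Proof of Theorem~\ref{counter}}\label{seccounter}

In this example the system suppresses the spins $\pm x_{k+1}$ until $n$ is so large that many of them appear at once. The choice $p_kx_k^{4/3}=1$ gives the same limiting law before and after each such transition.

We have $p_{k+1}=p_k^2$ and $x_{k+1}=x_k^2$. Put $P_k=\sum_{j>k}p_j$. As $k\to\infty$,
\begin{equation}\label{sums}
P_k\sim p_k^2,\qquad\sum_{j\le k}p_jx_j^2\sim p_kx_k^2=p_k^{-1/2},\qquad\sum_{j\le k}p_jx_j^4\sim p_kx_k^4 .
\end{equation}
So the variance is infinite. The tail bound follows from $\sum_{j\ge k}p_j\le2p_k=2x_k^{-4/3}$. Since $\rho$ is symmetric, $g(\lambda)=\sum_jp_jh(\lambda x_j)>0$ for $\lambda\neq0$.

\emph{Step 1: $Z_n\to\infty$.} Let $k$ be the largest index such that $np_k\ge1$. From any subsequence we can extract one along which $np_k$ either tends to infinity or stays bounded. Put $j=k$ in the first case and $j=k-1$ in the second. Then $np_j\to\infty$ and $nP_j=O(1)$. Under $\rho^{\otimes n}$, the event that all the spins lie in $[-x_j,x_j]$ has probability bounded below. Conditionally on it, the spins are independent, centered and bounded by $x_j$, and their variance is equivalent to $p_jx_j^2$. Since $np_j\to\infty$, Lindeberg's theorem and Chebyshev's inequality show that $W_n$ is then asymptotically standard Gaussian. By Fatou's lemma, $Z_n\to\infty$.

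\emph{Step 2: the typical values of $\Lambda$.} Proposition~\ref{typical} applies. Since $g>0$ on $\R^*$, it gives $\Lambda\to0$. For small $\lambda\ne0$, define $k$ by $x_k\le1/|\lambda|<x_{k+1}$, and put $t=|\lambda|x_k$. By \eqref{sums},
\[
Q(\lambda)\asymp p_k(t^2+p_k),\qquad g(\lambda)\asymp p_k(t^4+p_k).
\]
Take $\lambda=\Lambda$. The convergence $g(\Lambda)/Q(\Lambda)\to0$ implies that $p_k/t^2\to0$ and $t\to0$. The convergence $nQ(\Lambda)\to\infty$ implies that $np_k\to\infty$. The bound $ng(\Lambda)\le2\ln n$ gives $np_k^2\le C\ln n$. So there are $a_n\to\infty$ and $\eps_n\to0$ such that, w.h.p., $\Lambda$ lies in one of the sets
\[
E_{n,k}=\big\{\lambda:\ \sqrt{p_k}/\eps_n\le|\lambda|x_k\le\eps_n\big\},\qquad k\in\mathcal K_n=\{k:\ np_k\ge a_n,\ np_k^2\le C\ln n\}.
\]
On $E_{n,k}$ we have $|\lambda|x_k\le1$ and $|\lambda|x_{k+1}\ge p_k^{-1/4}>1$, so these sets are disjoint. Uniformly over $\mathcal K_n$, we have $p_k\to0$, $np_k\to\infty$ and $np_k^3\to0$. In the variable $s=(np_k)^{1/4}x_k\lambda$, the set $E_{n,k}$ becomes
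\[
(np_k^3)^{1/4}/\eps_n\le|s|\le\eps_n(np_k)^{1/4}.
\]
We are free to let $\eps_n$ tend to $0$ more slowly. So we may assume that the lower bound tends to $0$ and the upper bound to infinity, uniformly over $\mathcal K_n$.

\emph{Step 3: the density on $E_{n,k}$.} The following estimates are uniform over $k\in\mathcal K_n$ and $\lambda\in E_{n,k}$. By \eqref{sums}, $K(\lambda)=(1+o(1))p_kt^2+O(p_k^2)\sim p_kt^2$. Hence
\[
V(\lambda)\sim p_kx_k^2,\qquad\eta_n(\lambda)=O\big((np_k)^{-1/2}s^{-2}\big).
\]
Next, $1-h(y)\le e^{|y|-y^2/2}$ gives
\[
n\sum_{j>k}p_j\big(1-h(\lambda x_j)\big)\le Cnp_k^2\exp\big(-p_k^{-1/2}/4\big)=o(np_k^3)=o(1).
\]
Therefore $ng(\lambda)=nP_k+(1+o(1))s^4/12+o(1)$. As $g(\lambda)$ and $P_k$ tend to $0$, it follows that
\[
M(\lambda)^n=(1-P_k)^n\exp\big(-(1+o(1))s^4/12+o(1)\big).
\]
By \eqref{omega}, the conditional density of $s$ given $\Lambda\in E_{n,k}$ is proportional to a function which is at most $2e^{-s^4/24}$, and which converges to $e^{-s^4/12}$ at each $s\ne0$, uniformly in $k\in\mathcal K_n$. By dominated convergence, $s$ converges in law to the quartic law with $\kappa=1/12$. Finally \eqref{ST} gives
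\[
S_n\sim np_kx_k^2\,\Lambda=(np_k)^{3/4}x_k\,s=n^{3/4}s .
\]
This proves the theorem.\qed

\appendix
\section{A lemma on Lipschitz functions}

\begin{lem}\label{tent}
Let $u:[0,\infty)\to\R$ be $1$-Lipschitz, with $u(t)-t/3\to\infty$. There are arbitrarily large $t_0$ such that $u\le u(t_0)$ on $[0,t_0]$ and
\[
u(s)-u(t_0)\ge\min(s-t_0,\,t-s)-2\big(u(t)-u(t_0)\big)\qquad\text{whenever }t_0\le s\le t .
\]
\end{lem}

\begin{proof}
Let $\bar u(t)=\max_{[0,t]}u$. Given $a\ge0$, let $t_0$ minimize $\bar u(t)-t/3$ over $[a,\infty)$. Then $\bar u(t)\ge\bar u(t_0)+(t-t_0)/3$ for $t\ge t_0$. In particular $\bar u$ is not constant immediately to the right of $t_0$, so $u(t_0)=\bar u(t_0)$. After translating both axes we may assume that $t_0=0$ and $u(t_0)=0$.

Fix $t\ge0$. Put $y=u(t)$ and $m=\bar u(t)$, and choose $t^*\in[0,t]$ with $u(t^*)=m$. The Lipschitz property gives $\bar u(t+m-y)=m$. Hence $3m\ge t+m-y$, that is, $2m\ge t-y$. It also gives $m\le t^*$ and $m-y\le t-t^*$. Therefore
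\[
0\le t^*-m\le t-2m+y\le2y .
\]
For $0\le s\le t^*$ we get $u(s)\ge m-(t^*-s)\ge s-2y$. For $t^*\le s\le t$ we get $u(s)\ge m-(s-t^*)\ge2m-s\ge t-s-2y$.
\end{proof}

\section{Classical results}

\emph{Karamata's theorem} \cite[Proposition~1.5.10]{BGT}. If $H$ is slowly varying at infinity, then $\int_x^\infty H(s)s^{-2}ds\sim H(x)/x$.

\emph{Potter's bound} \cite[Theorem~1.5.6]{BGT}. If $\mathcal L$ is slowly varying at $0$, $A>1$ and $\eps>0$, then there is $\delta>0$ such that $\mathcal L(r')/\mathcal L(r)\ge A^{-1}(r'/r)^{-\eps}$ for $0<r\le r'\le\delta$.

\emph{The Marcinkiewicz--Zygmund law} \cite[Section~5.2]{CT}. If $X_1,X_2,\dots$ are independent, identically distributed and centered, with $E|X_1|^p<\infty$ for some $1\le p<2$, then $n^{-1/p}(X_1+\dots+X_n)\to0$ almost surely.

\end{document}
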